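\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{que*}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\title[Averaging rules on graphs]{Averaging rules on graphs: polynomial consensus time characterizes $\ell^p$-energy minimization, and nonlinearity lets a bounded minority rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each vertex of a connected undirected graph on $n$ vertices holds an opinion in $[0,1]$. At every step a random vertex adopts an average of its neighbours' opinions, where an average may be any symmetric monotone function that commutes with affine maps of the line. Amir, Nazarov and Peres proved that consensus takes polynomial time when the average minimizes the $\ell^p$ energy, for $1<p\le\infty$. We prove the converse: every other rule needs at least exponential time on some graphs of bounded degree. This includes every proper mixture of the mean and the midrange, the rule behind tug-of-war with noise.

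We also show that among the rules that always reach consensus, exactly two, $p=2$ and $p=\infty$, prevent a bounded number of vertices from dictating the outcome on arbitrarily large graphs of bounded degree. Hence the arithmetic mean is the only strictly monotone rule with the wisdom of crowds property. Finally, for every finite $p\ne2$ there are graphs of maximal degree $3$ on which i.i.d.\ initial opinions attain the worst-case consensus time for such graphs, up to logarithmic factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite, connected, simple undirected graph with $n$ vertices, carrying initial opinions $f_0:V\to[0,1]$. We study agents who treat their neighbours alike, respond to them monotonically, and use no preferred origin, unit or direction on the scale of opinions.

\begin{defn}
An {\bf averaging rule} is a real function $A$ on nonempty finite tuples of real numbers that is invariant under permutations, is nondecreasing in each entry, and satisfies
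\[
A(ax_1+b,\dots,ax_d+b)=aA(x_1,\dots,x_d)+b\qquad\text{for all } a,b\in\R .
\]
\end{defn}

Write $Af(v):=A\bigl((f(w))_{w\sim v}\bigr)$. At step $t\ge1$ a vertex $v_t$ is drawn uniformly at random, and
\begin{equation}\label{eq:dyn}
f_t(v_t):=Af_{t-1}(v_t),\qquad f_t(v):=f_{t-1}(v)\quad\text{for } v\ne v_t .
\end{equation}
The $\epsilon$-consensus time is $\tau_A(\epsilon):=\min\{t\ge0:\max f_t-\min f_t\le\epsilon\}$, where $\min\varnothing=\infty$.

The $\ell^p$ {\bf rules} are
\[
A_p(x):=\operatorname*{argmin}_y\sum_i|x_i-y|^p\quad(1<p<\infty),\qquad
A_\infty(x):=\frac{\max x+\min x}2 .
\]
Thus $A_2$ gives the DeGroot dynamics, and the midrange $A_\infty$ gives Lipschitz learning. There are many other averaging rules: the median, trimmed means, all symmetrically weighted averages of order statistics, and all convex combinations of averaging rules.

\begin{que*}
Which rules reach consensus quickly on every graph, and for which rules does the consensus reflect the whole population?
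\end{que*}

\subsection{The fast rules}

Amir, Nazarov and Peres \cite[Theorems 1.2 and 1.3]{ANP} proved that for all $G$ and $f_0$,
\begin{equation}\label{eq:ANP}
\E[\tau_{A_p}(1/2)]\le C_p\,n^{\beta_p}\log n,\qquad \beta_p=\max\Bigl\{\frac{2p}{p-1},3\Bigr\},\quad \beta_\infty=3 .
\end{equation}
Our first result shows that no other rule admits a polynomial bound, or even a subexponential one.

\begin{thm}\label{th:speed}
Let $A$ be an averaging rule and let $\Delta\ge3$. Suppose that there is no $p\in(1,\infty]$ such that $A=A_p$ on all tuples of length at most $\Delta$. Then there is $c>0$ such that for all large $n$, some connected graph with at most $n$ vertices and maximal degree at most $\Delta$ has an initial profile for which
\[
\tau_A(1/2)\ge e^{cn}
\]
for every sequence of update vertices.

Consequently, the expected consensus time of an averaging rule is polynomially bounded on all graphs if and only if the rule is $A_p$ for some $p\in(1,\infty]$.
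\end{thm}

The last sentence follows from the first part and \eqref{eq:ANP}, since the value $A_p(0,0,1)$ determines $p$. No energy or variational principle is assumed in the theorem; the requirement of speed forces one to exist.

For example, fix $0<\alpha<1$. The rule $\alpha A_\infty+(1-\alpha)A_2$ is the dynamic programming operator of tug-of-war with noise on a graph, and it defines the game-theoretic $p$-Laplacian used in semi-supervised learning \cite{CD,FCL}. Both of its ingredients are fast, yet the mixture takes exponential time on graphs of maximal degree $3$.

\subsection{Bounded minorities and the wisdom of crowds}

Put $\theta:=A(0,0,1)$. If $\theta=0$, consensus can fail altogether. Indeed, take two adjacent vertices with two leaves attached to each, and put opinion $0$ on one half and $1$ on the other. This profile never changes.

\begin{defn}
A set $S\subset V$ is an $\epsilon$-{\bf monopoly} if for every $f_0:V\to[0,1]$, with probability at least $1-\epsilon$ all opinions eventually lie in
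\[
\bigl[\min\nolimits_Sf_0-\epsilon,\ \max\nolimits_Sf_0+\epsilon\bigr].
\]
\end{defn}

In particular, a unanimous monopoly imposes its opinion on the entire graph, whatever the other vertices believe. Its members have no special powers: they follow \eqref{eq:dyn} like everyone else.

\begin{thm}\label{th:monopoly}
Let $A$ be an averaging rule with $\theta>0$.
\begin{itemize}
\item[{\bf(a)}] If $A\notin\{A_2,A_\infty\}$, there is $\Delta$ with the following property. For every $\epsilon>0$ there is $K$ such that arbitrarily large connected graphs of maximal degree at most $\Delta$ contain an $\epsilon$-monopoly of size at most $K$. For $A=A_p$ one can take $\Delta=3$.
\item[{\bf(b)}] If $A\in\{A_2,A_\infty\}$, fix $\Delta$ and $K$. On connected graphs of maximal degree at most $\Delta$, if $f_0$ vanishes outside a set of $K$ vertices, then $\lim_t\max f_t$ tends to $0$ in probability as $n\to\infty$, uniformly in $G$ and $f_0$.
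\end{itemize}
\end{thm}

Following Golub and Jackson \cite{GJ}, call a rule {\bf wise} if the following holds along every sequence of connected graphs with bounded degrees and $n\to\infty$: when the initial opinions are i.i.d.\ uniform on $[0,1]$, the limit $\lim_t\|f_t-\frac12\|_\infty$ tends to $0$ in probability.

\begin{cor}\label{cor:wise}
The rule $A_2$ is wise, and no averaging rule outside $\{A_2,A_\infty\}$ is wise. In particular, $A_2$ is the only wise rule that is strictly increasing in each entry.
\end{cor}

\begin{proof}
For $A_2$, the conditional mean of the consensus given $f_0$ is the degree-weighted average of $f_0$, and its conditional variance is at most $\Delta/|E|$ by \cite[Theorem 1.2]{EPP}. So $A_2$ is wise.

Let $A\notin\{A_2,A_\infty\}$. If $\theta>0$, apply Theorem \ref{th:monopoly}(a) with $\epsilon=1/10$. With probability at least $\frac9{10}10^{-K}$, all opinions end up in $[0,1/5]$. If $\theta=0$, attach two leaves to an endpoint of a long path. If these three vertices start in $[0,1/4]$, they stay there.
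\end{proof}

We do not know whether $A_\infty$ is wise; see Section \ref{s:open}.

\subsection{Sharp bounds for random initial opinions}

For $p=2$ and bounded degrees, i.i.d.\ initial opinions lower the consensus time from order $n^3$ in the worst case to at most $n(\log n)^C$ steps \cite[Theorem 1.3]{EPP}. This speedup can disappear completely for every other finite $p$, however close to $2$.

\begin{thm}\label{th:random}
Fix $p\in(1,\infty)\setminus\{2\}$ and let $\gamma_p:=\max\{\frac{2p-1}{p-1},3\}$. There are a constant $C$ and, for all large $n$, a connected graph with $n$ vertices and maximal degree $3$ on which i.i.d.\ uniform initial opinions give
\[
\Pr\bigl(\tau_{A_p}(1/2)\ge n^{\gamma_p}(\log n)^{-C}\bigr)\longrightarrow1\qquad\text{as } n\to\infty .
\]
\end{thm}

The exponent is optimal. By \cite[Theorem 1.9]{ANP}, we have $\E[\tau_{A_p}(1/2)]\le C_pn^{\gamma_p}\log n$ for every initial profile on every connected graph of maximal degree $3$.

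\subsection{Background and related work}

Linear averaging of opinions goes back to DeGroot \cite{DeG}, and its ability to aggregate information was studied in \cite{GJ}. Elboim, Peres and Peretz \cite{EPP} analyzed the asynchronous version. Besides the results quoted above, they showed that it can be exponentially slow on \emph{directed} graphs. Our proof of Theorem \ref{th:speed} makes an undirected graph imitate such an example.

The work of Amir, Nazarov and Peres \cite{ANP} is our starting point. Gan, Peres and Zuo \cite{GPZ} extended it to prescribed boundary values. Gan \cite{Gan} obtained bounds for boxes, trees and expanders. These papers concern $\ell^p$ rules and worst-case initial profiles. Zuo \cite{Zuo} lists the $\ell^p$ dynamics with i.i.d.\ opinions among his open problems. Our use of quadratic barriers follows \cite[Section 5]{ANP}, and on trees the notion of mass described below is essentially the recursive weight of \cite{Gan}.

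Monotone translation-equivariant aggregation of opinions was studied by Cerreia-Vioglio, Corrao and Lanzani \cite{CCL}, who gave conditions for convergence and consensus. Mossel \cite{Mos} studied consensus times of general monotone rules for two-valued opinions in a well-mixed population. The word monopoly comes from majority dynamics, where Berger \cite{Ber} found monopolies of constant size in graphs of unbounded degree; see \cite{TT} for positive results on information retention in that model.

Two further ideas are borrowed. The functional equation in Proposition \ref{pr:rigid} is solved as in Bohnenblust's characterization of $\ell^q$ norms \cite{Boh}. The strategy of pulling towards a target in Section \ref{s:resist} comes from tug-of-war \cite{PSSW}; the game with noise is due to Peres and Sheffield \cite{PS}.

\subsection{Barriers and monotonicity}

The axioms give $\min x\le A(x)\le\max x$ and $|A(x)-A(y)|\le\|x-y\|_\infty$. They also give $A(x)<A(y)$ whenever $x_i<y_i$ for all $i$. By reflection,
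\[
A(x,y)=\frac{x+y}2,\qquad A(-x,0,x)=0,\qquad \theta\le A(0,1,1)=1-\theta .
\]
Since $f\mapsto1-f$ commutes with the dynamics, it will suffice to bound opinions from above. We write $\cL f:=f-Af$.

Except in the proof of Theorem \ref{th:speed}, we run the dynamics in continuous time, updating each vertex at the rings of its own rate one Poisson clock. The consensus time $\tau_A$ always counts updates. A \emph{chain} is a sequence of rings at increasing times whose consecutive vertices are adjacent. Suppose that all degrees are at most $\Delta$. The expected number of chains of length $j$ in $[0,t]$ that start in a set $D$ is at most $|D|(\Delta t)^j/j!$. Hence
\begin{equation}\label{eq:chain}
\Pr\bigl(\text{some chain in $[0,t]$ starting in $D$ has length}\ge8\Delta t\bigr)\le|D|e^{-t}.
\end{equation}

\begin{lem}\label{le:hold}
Suppose that $f_0\le F$ on $V$, that $F\ge1$ outside $D$, and that $\cL F\ge-\delta$ on $D$, where $\delta\ge0$. On an event of probability at least $1-|D|e^{-t}$ determined by the clocks in $D$ up to time $t$, we have $f_s\le F+8\Delta t\delta$ for all $s\le t$.
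\end{lem}

\begin{proof}
By induction over the rings, $f_s(v)-F(v)$ is at most $\delta$ times the length of the longest chain in $D$ that ends at $v$ by time $s$. Now use \eqref{eq:chain}.
\end{proof}

Let $\partial D$ be the set of vertices outside $D$ with a neighbour in $D$.

\begin{lem}\label{le:pull}
Let $H:D\cup\partial D\to[0,H^*]$ satisfy $\cL H\ge1$ on $D$, where $H^*\ge2$. Let $\alpha\ge0$, $\lambda\ge1/H^*$ and $0<\eta<1$. Put $J:=\lceil H^*\log H^*\rceil$ and $t:=J\log(J|D|/\eta)$. On an event of probability at least $1-\eta$ determined by the clocks in $D$ up to time $t$, the following holds. If $f_s\le\alpha+\lambda H$ on $\partial D$ for all $s\le t$, then $f_t\le\alpha+\lambda H$ on $D$.
\end{lem}

\begin{proof}
Split $[0,t]$ into $J$ equal intervals. With probability at least $1-\eta$, every vertex of $D$ rings in each of them. Let $\lambda_j:=\max\{\lambda,(1-1/H^*)^j\}$, so that $\lambda_J=\lambda$. Since $H\ge1$ on $D$, we have $f_0\le\alpha+\lambda_0H$ there. While $f\le\alpha+\lambda_jH$ on $D\cup\partial D$, an update at $v\in D$ gives a value at most
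\[
\alpha+\lambda_j(H(v)-1)\le\alpha+\lambda_{j+1}H(v).
\]
Thus $f\le\alpha+\lambda_jH$ on $D$ after $j$ intervals.
\end{proof}

\subsection{Sketch of the proofs}

Think of the slopes of a profile as currents, which split and merge at vertices according to the rule. If some sequence of splits and merges turns a current into a larger one, then a chain of such circuits damps an external influence exponentially. If no sequence does, there is a conservation law, and scale invariance forces it to be the law of an $\ell^p$ rule. This is carried out in Section \ref{s:speed}.

For the $\ell^p$ rules themselves a different mechanism is needed. Informally, the \emph{mass} of a graph at a vertex is the slope that must be applied there to move all opinions at unit speed. For $p=2$ it is essentially the sum of the degrees, wherever the slope is applied. For other $p$, masses add in series but combine in the $\ell^{p-1}$ sense in parallel. In Section \ref{s:amp} we build a graph whose pieces are in series when seen from one vertex and in parallel when seen from another. It is easy to move through one of these vertices and hard to move through the other. In Section \ref{s:tower} we connect larger and larger graphs of this kind so that each one converts the next. Section \ref{s:resist} treats the two exceptional rules.

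\section{Exponential lower bounds outside the $\ell^p$ family}\label{s:speed}

Fix an averaging rule $A$ and $\Delta\ge3$. A \emph{state} is a nonempty finite multiset of positive numbers. A \emph{move} replaces a nonempty part $a$ of a state by a nonempty multiset $b$ of positive numbers, subject to
\[
|a|+|b|\le\Delta\qquad\text{and}\qquad A(-a,b)\le0 .
\]
Here $|a|$ is the number of entries of $a$. Write $a\Rightarrow b$ if a finite sequence of moves leads from the state $a$ to the state $b$. This relation is invariant under scaling. We say that $A$ has {\bf gain} if $(1)\Rightarrow(\gamma)$ for some $\gamma>1$.

As an illustration, take $A=\alpha A_\infty+(1-\alpha)A_2$ with $0<\alpha<1$, and let $\lambda:=\frac{2-2\alpha}{2+\alpha}\in(0,1)$. Then $A(-x,-y,x+\lambda y)=0$ for $0<y\le x$, so
\[
\bigl((1+\lambda)^2\bigr)\Rightarrow(1+\lambda,1+\lambda)\Rightarrow(1,1,1,1)\Rightarrow(1+\lambda,1,1)\Rightarrow(1+3\lambda).
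\]
Since $1+3\lambda>(1+\lambda)^2$, this rule has gain.

\subsection{Rules without gain}

For $0<q<\infty$ put $\|a\|_q:=(\sum_i a_i^q)^{1/q}$, and put $\|a\|_\infty:=\max_i a_i$. With $q=p-1$, the value $y=A_p(x)$ is characterized by
\begin{equation}\label{eq:balance}
\|(x-y)_+\|_q=\|(y-x)_+\|_q .
\end{equation}

\begin{prop}\label{pr:rigid}
If $\theta>0$ and $A$ has no gain, then there is $p\in(1,\infty]$ such that $A=A_p$ on all tuples of length at most $\Delta$.
\end{prop}

\begin{proof}
Fix $x,y>0$. The continuous function $z\mapsto A(-x,-y,z)$ is at most $-(1-\theta)\min\{x,y\}<0$ at $z=0$, and it is at least $\theta z-\max\{x,y\}$. So it vanishes at some $z>0$. By reflection $A(-z,x,y)=0$ as well, and therefore $(x,y)\Rightarrow(z)\Rightarrow(x,y)$.

Merging entries in this way, we find for every state $a$ a number $\Phi(a)>0$ with $a\Rightarrow(\Phi(a))\Rightarrow a$. Since there is no gain, this number is unique, and
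\begin{equation}\label{eq:Phi}
a\Rightarrow b\quad\text{implies}\quad\Phi(b)\le\Phi(a).
\end{equation}
By uniqueness, $\Phi$ is positively homogeneous, and its value does not change when a part $a$ of a state is replaced by the single entry $\Phi(a)$. We have $(x)\Rightarrow(y)$ for $y\le x$. We also have $(x,y)\Rightarrow(x)$, because $A(-x,-y,x)\le A(-x,0,x)=0$. So $\Phi$ does not increase when an entry is lowered or deleted.

Let $\Phi_k$ be the value of $\Phi$ on $k$ ones. This sequence is nondecreasing and satisfies $\Phi_{jk}=\Phi_j\Phi_k$. Comparing powers of $k$ with powers of $2$ gives $\Phi_k=k^s$ for some $s\ge0$. If $s=0$, monotonicity gives $\Phi(a)=\max a$. If $s>0$, then for positive integers $k_i$,
\[
\Phi(k_1^s,\dots,k_j^s)=\Phi_{k_1+\dots+k_j}=(k_1+\dots+k_j)^s .
\]
This extends to rational $k_i$ by homogeneity, and to real $k_i$ by monotonicity. In both cases $\Phi=\|\cdot\|_q$ with $q=1/s\in(0,\infty]$.

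Now let $x$ have length at most $\Delta$ and put $y:=A(x)$. Take $y'>y$ different from all entries of $x$, and write $x-y'=(-a,b)$, where $a$ and $b$ have positive entries. Since $A(-a,b)<0$, the multiset $a$ is nonempty. Either $b$ is empty or $a\Rightarrow b$, so $\|b\|_q\le\|a\|_q$ by \eqref{eq:Phi}. Letting $y'\downarrow y$ gives one inequality in \eqref{eq:balance}, and the same argument for $-x$ gives the other. Thus $A(x)=A_{q+1}(x)$.
\end{proof}

\subsection{Rules with gain}

\begin{lem}\label{le:diode}
Suppose that $A$ has gain. Then there are a finite connected graph $Q$ of maximal degree at most $\Delta$, two leaves $\iota,o$ of $Q$, and a function $h$ on $Q$ such that:
\begin{itemize}
\item[(i)] $h(\iota)=0<h(v)\le h(o)$ for all $v\ne\iota$;
\item[(ii)] $\cL h(v)>0$ for all $v\ne\iota$;
\item[(iii)] the increment of $h$ on the edge at $o$ exceeds its increment on the edge at $\iota$.
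\end{itemize}
\end{lem}

\begin{proof}
Take $k$ moves leading from $(1)$ to $(\gamma)$, where $\gamma>1$ and the $i$th move replaces $a^i$ by $b^i$. Every entry that appears is created at some step $i$ and removed at some step $j>i$. Here the initial entry is created at step $0$ and the final entry is removed at step $k+1$. Fix $\rho\in(0,1)$ with $\rho^{k+1}\gamma>1$.

Start with vertices $z_0=\iota,z_1,\dots,z_{k+1}=o$, and set $h(z_i):=iT$. For each entry $x$ created at step $i$ and removed at step $j$, join $z_i$ to $z_j$ by a new path on which $h$ is linear. If $T$ is large, the length of this path can be chosen to be at least $2$ and such that the slope lies in the open interval $(\rho^jx,\rho^ix)$. The resulting graph is connected, since each $z_j$ with $j\ge1$ is joined to an earlier $z_i$.

For $1\le i\le k$, the differences $h(w)-h(z_i)$ over the neighbours $w$ of $z_i$ are strictly smaller than the corresponding entries of $\rho^i(-a^i,b^i)$. Hence $\cL h(z_i)>0$. The slope at $\iota$ is less than $1$, and the slope at $o$ exceeds $\rho^{k+1}\gamma>1$.

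Finally, on each path, of length $\ell$ say, add $\eta j(\ell-j)$ to $h$ at the $j$th vertex. This makes $\cL h>0$ inside the paths. For small $\eta>0$ it preserves all the strict inequalities above, and $h$ remains increasing along each path.
\end{proof}

Choose $\Gamma>1$ smaller than the ratio of the two increments in (iii). Let $Q_m$ consist of $m$ copies of $Q$, with the leaf $o$ of each copy identified with the leaf $\iota$ of the next. We keep the names $\iota,o$ for the two ends of $Q_m$. Define $H$ on $Q_m$ by setting $H(\iota)=0$ and letting its increments on the $i$th copy be $\Gamma^{i-1}$ times those of $h$. By the choice of $\Gamma$, the slope of $H$ strictly decreases at each gluing vertex. So there are constants $c\in(0,1)$ and $C$, independent of $m$, such that
\begin{equation}\label{eq:lyap}
AH(\iota)\le C,\qquad c\,\Gamma^i\le H(v)\le C\Gamma^i,\qquad AH(v)\le(1-c)H(v)
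\end{equation}
for every $v\ne\iota$ in the $i$th copy.

\begin{proof}[\bf Proof of Theorem \ref{th:speed}]
If $\theta=0$, the six-vertex graph from the introduction has $\tau_A(1/2)=\infty$. Otherwise $A$ has gain, by Proposition \ref{pr:rigid}.

Join the ends $o$ of two copies of $Q_m$ by an edge. Let $f_0=0$ on the first copy and $f_0=1$ on the second. Put $F:=H/H(o)$ on the first copy and $F:=1$ on the second. Then $f_0\le F\le1$, so $AF\le F$ wherever $F=1$. Together with \eqref{eq:lyap}, this gives $AF\le F+\delta$ everywhere, where $\delta:=(C/c)\Gamma^{-m}$.

By monotonicity, $f_t\le F+t\delta$ after any $t$ updates. Hence $\min f_t\le t\delta$, and by symmetry $\max f_t\ge1-t\delta$. Therefore $\tau_A(1/2)\ge1/(4\delta)$, while the graph has at most $2m|Q|$ vertices.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:monopoly}(a) when $A$ is not an $\ell^p$ rule]
By Proposition \ref{pr:rigid}, $A$ has gain for some $\Delta$. Let $S$ be the union of the first $k$ copies of $Q$ in $Q_m$, where $m>k$, and let $\alpha_0:=\max_Sf_0$. Put
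\[
\lambda_j:=c^{-1}\Gamma^{-k}(1-c)^j,\qquad D_j:=\{v\ne\iota:\lambda_{j+1}H(v)<1\}.
\]
By \eqref{eq:lyap}, we have $f_0\le\alpha_0+\lambda_0H$ and $|D_j|\le C'(k+j)$.

Divide time into rounds $j=0,1,\dots$, where round $j$ ends once every vertex of $D_j$ has rung during it. Let $X_j$ count the rings at $\iota$ in round $j$. Its mean is the mean length of the round, so $\E X_j\le|D_j|$. Set $\alpha_{j+1}:=\alpha_j+C\lambda_jX_j$.

We claim that $f\le\alpha_j+\lambda_jH$ at the start of round $j$. Suppose that $f\le\alpha+\lambda_jH$ at some moment. An update at $\iota$ preserves this bound with $\alpha$ increased by $C\lambda_j$. An update at $v\ne\iota$ gives a value at most $\alpha+\lambda_{j+1}H(v)$. So at the end of the round $f\le\alpha_{j+1}+\lambda_{j+1}H$ on $D_j\cup\{\iota\}$. Elsewhere this holds because $f\le1$, and the claim follows by induction.

Thus $\lim_t\max f_t\le\alpha_\infty:=\lim_j\alpha_j$, and
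\[
\E[\alpha_\infty-\alpha_0]\le CC'\sum_{j\ge0}\lambda_j(k+j)=O(k\Gamma^{-k})
\]
uniformly in $m$. By Markov's inequality and reflection, $S$ is an $\epsilon$-monopoly once $k$ is large in terms of $\epsilon$.
\end{proof}

\section{An amplifier for $1<p<\infty$, $p\ne2$}\label{s:amp}

In this section and the next, $A=A_p$ with $p\in(1,\infty)\setminus\{2\}$. Constants, including those implicit in $\asymp$, depend only on $p$. Put
\[
q:=p-1,\qquad \sigma:=2^{1/q},
\]
so that $\sigma>1$ and $\sigma\ne2$. By \eqref{eq:balance} we have $\theta=1/(1+\sigma)$, and hence
\begin{equation}\label{eq:fork}
A(-g,g',g')=-\theta(g-\sigma g')\qquad\text{for all } g,g'\in\R .
\end{equation}

We work with graphs that have two distinguished vertices of degree two, called \emph{ports}. To say that a function $u$ has \emph{outer slope} $g$ at a port $x$ means that $Au(x)$ is evaluated as if $x$ had a third neighbour with value $u(x)+g$. Lowering an outer slope can only increase $\cL u$.

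The next proposition provides a graph that is light at one port and heavy at the other.

\begin{prop}\label{pr:amp}
There is $\kappa=\kappa(p)$ with the following property. Suppose that $R\ge2$ and $R^\kappa\le\ell\le m$. Then there are a connected graph $B$ of maximal degree $3$ with ports $x,y$ and
\[
|B|\le R^\kappa\min\{m^q,\ \ell(m/\ell)^q\},
\]
and functions $H_B,W_B:B\to[0,m\ell]$, such that:
\begin{itemize}
\item[(i)] $H_B(y)=0$, and $\cL H_B\ge1$ on $B$ with outer slopes $-m$ at $y$ and $0$ at $x$;
\item[(ii)] $W_B(x)=0$, and $\cL W_B\le1$ on $B$ with outer slopes $-Rm$ at $x$ and $-(Rm+W_B(y))/\ell$ at $y$.
\end{itemize}
\end{prop}

We begin by showing that a deep binary tree barely disturbs the vertices to which its leaves are attached. Heights in trees are measured from the leaves. Put $c_0:=\theta(\sigma-1)/2$.

\begin{lem}\label{le:tree}
Consider a complete binary tree of depth $d\ge b\ge1$. Prescribe values in $[0,U]$ at its leaves, constant on the leaves of each subtree of depth $b$. Let $\zeta\ge0$ satisfy
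\[
U+d+\frac{\zeta}{\sigma-1}\le\frac{\sigma^{b-1}}4 .
\]
Then these values extend to a function $u$ such that $\cL u=c_0$ at all non-leaf vertices, with outer slope $-\zeta$ at the root. Moreover, $-\zeta/(\sigma-1)\le u\le U+d/2$, and the value at the parent of each leaf exceeds the value at that leaf by an amount in $[1/4,3/4]$.
\end{lem}

\begin{proof}
At height $i$ set
\[
u^-:=-\zeta\sigma^{-d}\,\frac{\sigma^i-1}{\sigma-1},\qquad u^+:=U+\frac i2 .
\]
By \eqref{eq:fork}, we have $\cL u^-=0$ and $\cL u^+\ge c_0$ at all non-leaf vertices. Keep the prescribed values at the leaves, start from $u^-$ elsewhere, and iterate the monotone map $u\mapsto Au+c_0$ on the non-leaf vertices. The iterates increase and stay below $u^+$. Their limit $u$ satisfies $\cL u=c_0$ and the stated bounds.

Within a subtree of depth $b$, the function $u$ depends only on the height, by symmetry. Let $t_i$ be its increment from height $i-1$ to height $i$. For $1\le i<b$, the equation $\cL u=c_0$ and \eqref{eq:fork} give $t_{i+1}-\frac12=\sigma(t_i-\frac12)$. The bounds on $u$ give $|t_b-\frac12|\le\sigma^{b-1}/4$. Hence $|t_1-\frac12|\le\frac14$.
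\end{proof}

\subsection{The core graph}

Let $a\ge1$ be an integer. Put $N:=2^a$ and $s:=\lceil C_1\sigma^a\rceil$, and let $b\ge C_2a$ be an integer. Here $C_1\ge4$ is a large constant and $C_2$ is large in terms of $C_1$.

Take $2^b$ disjoint paths, called \emph{strands}, each with vertices $0,1,\dots,2Ns$. On every strand \emph{mark} the $N$ vertices $s,3s,\dots,(2N-1)s$. Add two complete binary trees:
\begin{itemize}
\item the tree $T_1$ has depth $b$, and its leaves are the vertices $0$ of the strands;
\item the tree $T_2$ has depth $a+b$, and its leaves are the marked vertices, arranged so that for each $j$ the $j$th marked vertices of all strands are the leaves of one subtree of depth $b$.
\end{itemize}
The result is the \emph{core}. It has maximal degree $3$ and at most $Cs2^{a+b}$ vertices. Its ports are the roots $r_1,r_2$ of the two trees. Define
\[
\mu_1:=s\,2^a\sigma^b,\qquad \mu_2:=s\,\sigma^a\sigma^b,\qquad \zeta_0:=(\sigma-1)\sigma^{b-1}/8 .
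\]

\begin{lem}\label{le:core}
Let $i\in\{1,2\}$ and $\zeta\in[0,\zeta_0]$. There is a function $u$ on the core with $u(r_i)=0$ and $0\le u\le C\mu_i$, such that $c\le\cL u\le C$ everywhere. The outer slope at $r_i$ is $-\mu$ for some $\mu\asymp\mu_i$, and the outer slope at the other root is $-\zeta$.
\end{lem}

\begin{proof}
We first define $u$ on the strands, in the same way on each. It will vanish at the leaves of $T_i$ and take values in $[0,U]$, where $U:=10(Ns)^2$. On $T_i$ it will decrease by an amount $g_k$ from height $k-1$ to height $k$, and the next term of the sequence $(g_k)$ will be $\mu$. On the other tree we extend $u$ by Lemma \ref{le:tree}, which applies when $C_2$ is large.

\smallskip
\noindent{\bf Case $i=2$.} At distance $j\le s$ from the nearest marked vertex of the strand, set $u:=j(2s-j)$. Then $\cL u=1$ at all unmarked strand vertices other than $0$. At vertex $0$, Lemma \ref{le:tree} gives $\cL u\in[1/8,3/8]$.

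Put $g_0:=2s-1$ and $g_k:=\sigma g_{k-1}+1$ for $k\ge1$. By \eqref{eq:fork}, $\cL u=\theta$ on $T_2$, including at the marked vertices. Moreover $\mu=g_{a+b+1}\asymp\mu_2$.

\smallskip
\noindent{\bf Case $i=1$.} Now $u$ increases along each strand. We define its slopes backwards, starting with slope $1$ on the last edge. Suppose that the slope after a vertex is $g'$. If the vertex is unmarked, the slope before it is $g:=g'+2$, so that $\cL u=1$ there. If it is marked, define $g>g'+2$ by
\[
(g-1)^q=(g'+1)^q+(3/2)^q .
\]
By \eqref{eq:balance}, this says that $A(-g,g',\frac12)=-1$. Lemma \ref{le:tree} and the Lipschitz property of $A$ then give $\cL u\in[3/4,5/4]$ at the marked vertices.

We check that $g\le g'+s$ at a marked vertex whenever $g'\le5Ns$. For $q>1$ we have $g\le g'+7/2$. For $q<1$, concavity gives
\[
(g'+s-1)^q-(g'+1)^q\ge q(s-2)(6Ns)^{q-1}\ge(3/2)^q,
\]
because $s^q\ge C_1^qN$ and $C_1$ is large. By induction all slopes are at most $4Ns+Ns=5Ns$, so $u\le U$ on the strands. The slope $g_0$ on the first edge lies in $[2Ns,5Ns]$.

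Put $g_1:=g_0+2$ and $g_k:=\sigma g_{k-1}+1$ for $k\ge2$. Then $\cL u=1$ at the leaves of $T_1$ and $\cL u=\theta$ on the rest of $T_1$. Moreover $\mu=g_{b+1}\asymp\mu_1$.

\smallskip
In both cases, the total decrease of $u$ along $T_i$ lies between $\sigma^{b-1}$ and $C\mu_i$. Off $T_i$ we have $|u|\le\sigma^{b-1}/4$. Adding a constant so that $u(r_i)=0$ completes the proof.
\end{proof}

\subsection{Subdividing the core}

Let $r\ge1$ be an integer, and replace each edge of a graph by a path of length $r$. Given $u$, let $u^{(r)}$ be the linear interpolation of $r^2u$, with $j(r-j)$ added at the $j$th vertex of each new path. A slope $g$ leaving an old vertex becomes $rg+r-1$, and we transform outer slopes in the same way. By affine equivariance,
\[
\cL u^{(r)}=1\ \text{ at new vertices},\qquad \cL u^{(r)}-1=r(\cL u-1)\ \text{ at old vertices}.
\]
So subdivision preserves each of the inequalities $\cL u\ge1$ and $\cL u\le1$.

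\begin{proof}[\bf Proof of Proposition \ref{pr:amp}]
Let $x$ be the root of the core with the larger $\mu_i$, and let $y$ be the other root. Denote the corresponding values by $\mu_x,\mu_y$. Since $\sigma\ne2$, the ratio
\[
\mu_x/\mu_y=\max\{\sigma/2,\,2/\sigma\}^a
\]
grows exponentially in $a$. Take the least $a\ge1$ for which it is at least $C_3R$, where $C_3$ is a large constant. Then $\mu_x/\mu_y\le CR$, and each of $2^a,\sigma^a,s,\sigma^{C_2a}$ is at most $R^C$.

Let $\kappa_1$ be large in terms of $C_3$; we will take $\kappa\ge\kappa_1$. Put $r:=1$ if $q<1$, and $r:=\lfloor\ell R^{-\kappa_1}\rfloor$ if $q>1$. In both cases $1\le r\le\ell R^{-\kappa_1}$. The graph $B$ is the $r$-fold subdivision of the core, with $b$ chosen below.

To define $H_B$, apply Lemma \ref{le:core} at $y$ with $\zeta=0$, multiply by a constant so that $\cL u\ge1$, and subdivide. The outer slope at $x$ is $r-1\ge0$. The outer slope at $y$ is at least $-C_4r\mu_y$, where $C_4$ does not depend on $C_3$. Let $b$ be the largest integer with $C_4r\mu_y\le m$. Since $m/r\ge R^{\kappa_1}$, taking $\kappa_1$ large ensures that $b\ge C_2a$ and that $\sigma^b$ exceeds any prescribed constant. By maximality, $r\mu_y\ge m/(C_4\sigma)$. Also
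\[
0\le H_B\le Cr^2\mu_y\le Crm\le m\ell .
\]
Lowering the outer slopes to $0$ and $-m$ gives (i).

To define $W_B$, apply Lemma \ref{le:core} at $x$ with $\zeta=\zeta_0$, multiply by a constant so that $\cL u\le1$, and subdivide. Then
\[
0\le W_B\le Cr^2\mu_x\le CRrm\le m\ell .
\]
Since $\sigma^b$ is large, the outer slope at $x$ is at most $-cr\mu_x$, which is at most $-Rm$ when $C_3$ is large. Likewise, the outer slope at $y$ is at most $-cr\sigma^b\le-mR^{-C}$, with $C$ independent of $\kappa_1$. On the other hand,
\[
\frac{Rm+W_B(y)}{\ell}\le\frac{CRrm}{\ell}\le CR^{1-\kappa_1}m .
\]
So for large $\kappa_1$, raising the two outer slopes gives (ii).

Finally, $2^b=(\sigma^b)^q\le C(m/r)^q$, and hence $|B|\le R^Cr(m/r)^q$. By the choice of $r$, this is the required bound when $\kappa$ is large.
\end{proof}

\section{Monopolies and slow consensus for the $\ell^p$ rules}\label{s:tower}

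\subsection{A tower of amplifiers}

Let $\omega:=\max\{1,1/q\}$, so that $\gamma_p=2+\omega$. Set
\[
\ell_k:=(k!)^5,\qquad m_k:=\ell_{k+2}^{\,\omega},\qquad M_k:=k^{10}m_{k+1}.
\]
The ratio $M_k/m_k$ is at most $k^C$. So for all $k\ge k_0$, where $k_0$ is a large constant, Proposition \ref{pr:amp} applies with $(R,\ell,m)=(M_k/m_k,\ell_k,m_k)$. It gives a graph $B_k$ with ports $x_k,y_k$ and $|B_k|\le k^C\ell_k$.

\emph{Stage $k$} of the tower starts at a vertex $w_k$. Two paths of length $\ell_k$, called \emph{links}, leave $w_k$. One ends at the port $y_k$ of $B_k$, and the other ends at a new vertex $z_k$. The vertex $z_k$ is also adjacent to $x_k$ and to $w_{k+1}$.

Let $G_k$ be the union of stages $k_0,\dots,k$, including $w_{k+1}$. Let $G_k^+$ be $G_k$ together with the two links of stage $k+1$. We call their far ends the \emph{tips} of $G_k^+$. These graphs have maximal degree $3$, and $\ell_k\le|G_k^+|\le k^C\ell_k$.

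Fix $\nu\ge k_0$. For the next two lemmas, $G$ is any connected graph of maximal degree $3$ that contains $G_\nu^+$, with further edges meeting $G_\nu^+$ only at its tips. For $k_0\le k\le\nu$ and $\alpha\ge0$, say that a profile $f:V\to[0,1]$ satisfies $P_k(\alpha)$ if
\[
f(v)\le\alpha+\frac{2\dist(v,G_k)}{\ell_{k+1}}\qquad\text{for all } v\in V .
\]
This is no restriction outside $G_k^+$. The first lemma says that $G_k$ retains its opinion for a long time, and the second says that meanwhile it converts the next stage.

\begin{lem}\label{le:retain}
Suppose that $f_0$ satisfies $P_k(\alpha)$ and that $t\ge m_{k+1}\ell_{k+1}$. On an event of probability at least $1-|G_k^+|e^{-t}$ determined by the clocks in $G_k^+$ up to time $t$,
\[
f_s\le\alpha+\frac{Ct}{M_k\ell_{k+1}}\qquad\text{on $G_k$, for all } s\le t .
\]
\end{lem}

\begin{proof}
Define $h$ on $G_k^+$ as follows. On $B_k$ let $h:=-M_k-W_{B_k}$. Set $h(w_k):=0$ and interpolate linearly along the link from $w_k$ to $y_k$. Set $h(w_{k+1}):=M_k/\sigma$, and let $h$ increase with slope $g:=M_k/\sigma^2$ along both links leaving $w_{k+1}$. On the rest of $G_k$ let $h:=0$.

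Then $\cL h\ge-1$ on the set $D$ of all vertices of $G_k^+$ other than the tips. On $B_k$ this is Proposition \ref{pr:amp}(ii). At $z_k$ and $w_{k+1}$ it follows from \eqref{eq:fork}, which gives
\[
A(-M_k,0,M_k/\sigma)\le0\qquad\text{and}\qquad A(-M_k/\sigma,g,g)=0 .
\]
At every other vertex of $D$, either $h$ is linear along a path or $h$ has a local maximum.

Put $\delta:=2/(g\ell_{k+1})$. Let $F:=\alpha+\delta(h-\min h)$ on $G_k^+$ and $F:=1$ elsewhere. Then $F\ge1$ outside $D$, and $f_0\le F$ by $P_k(\alpha)$. On $G_k$,
\[
F\le\alpha+\delta(2M_k+m_k\ell_k)\le\alpha+3\delta t .
\]
Lemma \ref{le:hold} now gives the claim.
\end{proof}

\begin{lem}\label{le:convert}
For $k_0\le k<\nu$, there are a time $t_k$ and an event of probability at least $1-k^{-2}$, determined by the clocks in $G_{k+1}^+$ up to time $t_k$, on which the following holds. If $f_0$ satisfies $P_k(\alpha)$, then $f_{t_k}$ satisfies $P_{k+1}(\alpha+k^{-2})$. The same is true when $G=G_\nu$.
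\end{lem}

\begin{proof}
Write $\ell:=\ell_{k+1}$, $\ell':=\ell_{k+2}$, $m:=m_{k+1}$ and $B:=B_{k+1}$. Put $g:=m/(2\sigma)$ and $g':=g/(2\sigma)$. Since $m\ge\ell_{k+3}$ and $k_0$ is large, $\ell'\le g'/2$. Let $D$ be $G_{k+1}^+\setminus G_k$ with the two tips removed. Then $\partial D$ consists of $w_{k+1}$ and these tips.

Indexing the vertices of each link by their distance $j$ from its start, define
\[
H:=\begin{cases}
mj+j(2\ell-j)&\text{on the link from $w_{k+1}$ to $y_{k+1}$},\\
m\ell+\ell^2+H_B&\text{on } B,\\
mj+j(2\ell-j)+\frac j\ell H_B(x_{k+1})&\text{on the link from $w_{k+1}$ to $z_{k+1}$},\\
H(z_{k+1})+g+g'j-j^2&\text{on the two links leaving } w_{k+2}.
\end{cases}
\]
Inside the links $\cL H=1$. Both links from $w_{k+1}$ end with slope at least $m$, and $H(z_{k+1})=H(x_{k+1})$. So $\cL H\ge1$ on $B$, by Proposition \ref{pr:amp}(i). By \eqref{eq:fork},
\[
\cL H(z_{k+1})\ge-A(-m,g,g)=\frac{\theta m}2,\qquad
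\cL H(w_{k+2})\ge-A(-g,g',g')=\frac{\theta g}2 .
\]
Thus $\cL H\ge1$ on $D$. Moreover
\begin{equation}\label{eq:Hbound}
0\le H\le Cm\ell+g'\dist(\cdot,G_{k+1}),
\end{equation}
and $H\ge g'\ell'/2$ at the tips.

Apply Lemma \ref{le:pull} with $\lambda:=2/(g'\ell')$, $H^*:=Cm\ell'$ and $\eta:=k^{-2}/2$, and let $t_k$ be the resulting time. Since $\log H^*$ and $\log|D|$ are $O(k\log k)$,
\[
m\ell\le t_k\le Cm\ell'(k\log k)^2 .
\]
By Lemma \ref{le:retain}, with probability at least $1-k^{-2}/2$ all opinions on $G_k$ up to time $t_k$ are at most
\[
\alpha':=\alpha+\frac{Ct_k}{k^{10}m\ell}\le\alpha+Ck^{-3}\log^2k .
\]
On this event $f\le\alpha'+\lambda H$ on $\partial D$ up to time $t_k$, since $\lambda H\ge1$ at the tips. If the event of Lemma \ref{le:pull} also occurs, then \eqref{eq:Hbound} gives
\[
f_{t_k}\le\alpha'+\frac{C\ell}{\ell'}+\frac{2\dist(\cdot,G_{k+1})}{\ell'}\qquad\text{on } D .
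\]
As $\ell/\ell'\le k^{-5}$ and $k_0$ is large, $P_{k+1}(\alpha+k^{-2})$ follows.

If $G=G_\nu$, only the step $k=\nu-1$ changes. There are then no tips, and $w_{k+2}$ is a leaf with $\cL H(w_{k+2})=g\ge1$, so the same proof applies.
\end{proof}

\subsection{Consequences}

\begin{proof}[\bf Proof of Theorem \ref{th:monopoly}(a) for the $\ell^p$ rules]
Choose $k_1\ge k_0$ with $\sum_{k\ge k_1}k^{-2}\le\epsilon/2$. For any $\nu>k_1$, take $G:=G_\nu$ and $S:=G_{k_1}^+$. The size of $S$ does not depend on $\nu$.

Every initial profile satisfies $P_{k_1}(\max_Sf_0)$. Apply Lemma \ref{le:convert} for $k=k_1,\dots,\nu-1$ on successive time intervals. With probability at least $1-\epsilon/2$ we reach $P_\nu(\max_Sf_0+\epsilon)$, which says that all opinions are at most $\max_Sf_0+\epsilon$. This bound persists. The lower bound follows by reflection.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:random}]
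Let $\nu$ be the largest integer with $\nu|G_\nu^+|\le n$. Then $\ell_\nu\le n\le\nu^C\ell_\nu$. For large $n$ it follows that $\nu\le\log n$ and $\ell_\nu\ge n(\log n)^{-C}$. Arrange $\nu$ copies of $G_\nu^+$ in a row, joining the second tip of each copy to the first tip of the next by an edge. Attach a path to a free tip to bring the number of vertices to $n$.

Fix $k_1\ge k_0$ with $\sum_{k\ge k_1}k^{-2}\le1/20$. Let $T:=cM_\nu\ell_{\nu+1}$, with $c$ so small that the error term in Lemma \ref{le:retain} for $k=\nu$ and $t=T$ is at most $1/20$. Call a copy \emph{low} if $f_0\le1/20$ on its subgraph $G_{k_1}^+$ and the following events occur in it on successive time intervals: those of Lemma \ref{le:convert} for $k=k_1,\dots,\nu-1$, and then that of Lemma \ref{le:retain} for $k=\nu$ and $t=T$.

Whether a copy is low depends only on its own initial opinions and clocks, and the probability of this is bounded below independently of $n$. Since $\nu\to\infty$, some copy is low with probability tending to $1$. At time $T+\sum_{k=k_1}^{\nu-1}t_k$, such a copy contains an opinion at most $3/20$. By reflection, with probability tending to $1$ some opinion at that time is at least $17/20$.

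The range of opinions never grows, so $1/2$-consensus has not been reached by time $T$. With probability tending to $1$, at least $nT/2$ updates have occurred by then. Finally, $nT/2\ge c\,n\ell_\nu^{1+\omega}/2\ge n^{\gamma_p}(\log n)^{-C}$.
\end{proof}

\section{The exceptional rules $p=2$ and $p=\infty$}\label{s:resist}

\begin{proof}[\bf Proof of Theorem \ref{th:monopoly}(b)]
Let $f_0$ vanish outside $S$, where $|S|\le K$. For $A_2$, the degree-weighted average of $f_t$ is a martingale. So the consensus has mean at most $K\Delta/(2|E|)$, which tends to $0$.

Now let $A=A_\infty$. Condition on the clocks. Given a target vertex $z$, define a walk backwards in time as follows. From $(v,s)$ the walker goes back to the latest ring of $v$, at time $s'$ say, and tosses a fair coin. On heads it jumps to a neighbour maximizing $f_{s'}$, and on tails to a neighbour nearest to $z$. If there is no such ring, it stays at $v$ until time $0$. By the definition of $A_\infty$, the opinion at the walker's position in space and time is a submartingale.

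Let $Y_j$ be the number of heads minus the number of tails in the first $j$ tosses. Until the walker reaches $z$, its distance from $z$ after $j$ jumps is at most the initial distance plus $Y_j$. If it starts at $z$, this distance is at most $1+Y_j-\min_{i\le j}Y_i$.

Fix $\eta>0$, and let $\Lambda=\Lambda(\eta,\Delta)$ be large and $\beta=\beta(\Delta)>0$ be small. Given a large $t$, call a vertex \emph{far} if its distance from $S$ is at least $\Lambda\sqrt t$, and \emph{near} otherwise. The clocks have the following two properties with probability tending to $1$ as $t\to\infty$, uniformly in $G$.
\begin{itemize}
\item[(1)] Every chain in $[0,2t]$ starting at a neighbour of $S$ has length less than $16\Delta t$.
\item[(2)] Every backward trajectory from $(v,2t)$, with $v$ near, makes at least $j_0:=\lceil\beta t\rceil$ jumps during $[t,2t]$.
\end{itemize}
Property (1) follows from \eqref{eq:chain}. For (2), the waiting times along a fixed sequence of vertices are i.i.d.\ exponential. So the failure probability is at most
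\[
K\Delta^{\Lambda\sqrt t+1+j_0}\,\Pr(\mathrm{Poisson}(t)<j_0),
\]
which tends to $0$ when $\beta$ is small.

Assume (1) and (2). Let $z$ be far and $s\le2t$, and run the walk from $(z,s)$ with target $z$. Then $f_s(z)$ is at most the probability that the walk ends in $S$. By (1), this requires it to reach distance $\Lambda\sqrt t$ from $z$ within $16\Delta t$ jumps. For large $\Lambda$ we conclude that
\begin{equation}\label{eq:far}
f_s(z)\le\eta\qquad\text{for all far $z$ and all } s\le2t .
\end{equation}

Next let $v$ be near. If $n$ is large in terms of $t$, some geodesic of length $\lceil3K\Lambda\sqrt t\rceil$ starts at $v$. It contains at most $K(2\Lambda\sqrt t+1)$ near vertices, so it contains a far vertex $z$. Run the walk from $(v,2t)$ with target $z$, stopping when it reaches $z$ or after $j_0$ jumps. By the central limit theorem, it reaches $z$ with probability at least $c=c(\eta,K,\Delta)>0$. By (2), it stops at a time in $[t,2t]$. Together with \eqref{eq:far}, this yields
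\[
(\max f_{2t}-\eta)_+\le(1-c)(\max f_t-\eta)_+ .
\]

Choose $J$ with $(1-c)^J\le\eta$, and apply this inequality at $t=t_0,2t_0,\dots,2^{J-1}t_0$. Taking first $t_0$ and then $n$ large, we obtain $\max f_{2^Jt_0}\le2\eta$ with probability at least $1-\eta$.
\end{proof}

\section{Open problems and further remarks}\label{s:open}

The barrier in the proof of Theorem \ref{th:speed} works equally well for synchronous updates. It also applies with a prescribed boundary value: freeze the end $o$ of $Q_m$ at $1$ and start from $0$ elsewhere. In particular, value iteration for tug-of-war with noise can take exponentially many sweeps on unweighted undirected graphs of maximal degree $3$.

Letting agents consult their own opinion does not avoid the lower bound. Suppose that a vertex with opinion $y$ moves to $B(y;x)$, where $B$ is monotone, affine equivariant, and symmetric in the neighbouring opinions $x$. Suppose also that $B(y;x)=y$ has a unique solution $y=A(x)$. Since $y-B(y;x)$ is nondecreasing in $y$, the function $A$ is an averaging rule, and $A(x)\le y+\delta$ implies $B(y;x)\le y+\delta$ for $\delta\ge0$. So the same barrier gives exponential consensus time unless $A$ is an $\ell^p$ rule.

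Corollary \ref{cor:wise} leaves exactly one rule undecided. Theorem \ref{th:monopoly}(b) shows that under this rule a bounded set cannot move a unanimous population, but it does not bound the influence of such a set on a divided one.

\begin{question}
Is Lipschitz learning wise?
\end{question}

The towers of Section \ref{s:tower} are highly inhomogeneous, and random initial opinions may behave better on lattices.

\begin{question}
Fix $d\ge2$ and $p\ne2$. On the $d$-dimensional discrete torus with $n$ vertices and i.i.d.\ uniform initial opinions, does the $\ell^p$ consensus tend to $1/2$ in probability? Is $\E[\tau_{A_p}(1/2)]\le n(\log n)^{C}$?
\end{question}

\end{document}
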